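\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.7in,9in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pa}[1]{\mathrm{P}_{\mathrm{#1}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{On integrals of Hamiltonian systems and Painlev\'e equations modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Joshi, Lasic Latimer and Roffelsen used Lax pairs to find integrals of motion in characteristic $p$ for the third to sixth Painlev\'e equations. We show that no Lax pair is needed: every rational Hamiltonian system with $m$ degrees of freedom, time-dependent or not, has $m$ independent commuting polynomial integrals in characteristic $p$. In general this fails modulo $p^2$. Under a non-resonance condition we prove it modulo every power $p^n$, and we determine all rational integrals modulo $p^n$. The condition holds for every Painlev\'e equation, including the first and second, for all parameter values and all $p\geq7$.
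\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Over the complex numbers, a polynomial Hamiltonian system rarely has a full set of rational integrals of motion. The Painlev\'e equations illustrate this: they deform the differential equations of elliptic functions, and the energy integral is lost in the deformation. Reduction modulo a prime is known to restore an integral to several of them. Is this due to their special structure, and does it persist modulo powers of the prime? This paper answers both questions.

We consider systems in the variables $f=(f_1,\dots,f_m)$ and $g=(g_1,\dots,g_m)$, given by a derivation
\begin{equation}\label{eq:system}
D=\kappa\,\partial_t+\{\,\cdot\,,H\},\qquad \{F,G\}=\sum_{j=1}^m\big(F_{f_j}G_{g_j}-F_{g_j}G_{f_j}\big).
\end{equation}
For a time-dependent system, $\kappa=1$ and the list of variables is $z=(f,g,t)$. For an autonomous system, $\kappa=0$ and $z=(f,g)$. The Painlev\'e equations have $m=\kappa=1$ and the Hamiltonians in Table \ref{table:ham}.

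Joshi and Roffelsen \cite{JR} found a polynomial integral of $\Pa{IV}$ in each characteristic $p$. Joshi, Lasic Latimer and Roffelsen \cite[Theorem 2.3]{JLR} extended this to $\Pa{III}$--$\Pa{VI}$. Their integral is the trace of a product $M_p=A(p-1)\cdots A(0)$, where $A$ is the spectral matrix of a difference-differential Lax pair. They leave open whether $\Pa{I}$ has non-trivial integrals in characteristic $p$, and whether their integrals are minimal. Taking $p^n$ factors with $n\geq 2$ does not give a non-trivial integral modulo $p^n$: the product reduces to $M_p^{p^{n-1}}$ modulo $p$, so its trace reduces to a $p$-th power.

We strengthen their theorem in three ways.
\begin{enumerate}
\item Every system \eqref{eq:system} has $m$ independent commuting polynomial integrals in characteristic $p$ (Theorem \ref{thm:charp}).
\item A non-resonant system has $m$ commuting polynomial integrals modulo every $p^n$, which remain independent modulo $p$. This covers all eight Painlev\'e equations at the primes in Table \ref{table:ham}, and all polynomial Hamiltonians with a non-resonant equilibrium (Theorems \ref{thm:main} and \ref{thm:list}).
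\item For such a system, these integrals and the trivial ones generate all rational integrals modulo $p^n$ (Theorem \ref{thm:main}).
\end{enumerate}

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|c|c|}
\hline
 & Hamiltonian & $\gamma$ & good primes\\ \hline
$\Pa{VI}$ & $\begin{aligned}t(t-1)H={}&f(f-1)(f-t)g^2-(\alpha_0-1)f(f-1)g\\&-\alpha_3f(f-t)g-\alpha_4(f-1)(f-t)g\\&+\alpha_2(\alpha_1+\alpha_2)f\end{aligned}$ & $1-\alpha_0-\alpha_4$ & $(*)$\\ \hline
$\Pa{V}$ & $tH=f(f-1)g(g+t)-\alpha_1(f-1)g-\alpha_3fg+\alpha_2tf$ & $-\alpha_1-\alpha_3$ & $(*)$\\ \hline
$\Pa{III}^{D_6}$ & $tH=f^2g(g-1)+(\alpha_1+\alpha_2)fg-\alpha_2f+tg$ & $\alpha_1+\alpha_2$ & $(*)$\\ \hline
$\Pa{III}^{D_7}$ & $tH=f^2g^2+\alpha_1fg+f+tg$ & $\alpha_1$ & $(*)$\\ \hline
$\Pa{III}^{D_8}$ & $tH=f^2g^2+fg+f+t/f$ & $1$ & $p\geq3$\\ \hline
$\Pa{IV}$ & $H=fg(g-f-t)-\alpha_1g-\alpha_2f$ & & $p\geq5$\\ \hline
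$\Pa{II}$ & $H=\frac12g^2-(f^2+\frac12t)g-\alpha_1f$ & & $p\geq5$\\ \hline
$\Pa{I}$ & $H=\frac12g^2-2f^3-tf$ & & $p\geq7$\\ \hline
\end{tabular}
\medskip
\caption{The Painlev\'e Hamiltonians, with the first six normalised as in \cite{JLR}. For $\Pa{VI}$, $\alpha_0+\alpha_1+2\alpha_2+\alpha_3+\alpha_4=1$. The symbol $(*)$ stands for all odd primes, together with $p=2$ if the residue of $\gamma$ is not in $\mathbb F_2$.}\label{table:ham}
\end{table}

Several ingredients come from earlier work. That the $p$-th power of a Hamiltonian vector field is Hamiltonian, for an exact symplectic form, is part of the restricted Poisson structures of Bezrukavnikov and Kaledin \cite{BK}. We combine it with Jacobson's Galois correspondence \cite{Jac}, imitating the computation of the degree of a maximal subfield of a division algebra. For prime powers we use the classical perturbation series for the Hamilton--Jacobi equation and Birkhoff's normal form \cite{AKN}. Small divisors over non-archimedean fields were studied by Herman and Yoccoz \cite{HY}. What we need is that the gradient of the Hamilton--Jacobi series has no $p$ in its denominators, and that this local information descends to polynomials. Our charts for the Painlev\'e equations correspond to the known regimes at their fixed singular points \cite{Jimbo,Takano,Yoshida}. In related directions, Lam and Litt \cite{LL} study the $p$-curvature of isomonodromy foliations, and Varchenko \cite{Var} constructs polynomial solutions modulo $p^n$ of the linear KZ equations.

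\subsection{Outline}
Section \ref{sec:main} contains the main results. Their hypothesis is verified for two general families in Section \ref{sec:general}, and for the Painlev\'e equations in Sections \ref{sec:regular} and \ref{sec:irregular}, where examples are also given. Section \ref{sec:conclusion} concludes. Appendix \ref{app:lemma} proves the lemma on the Hamilton--Jacobi equation. Appendix \ref{app:counter} gives a system with no non-trivial integral modulo $p^2$.

\section{Main results}\label{sec:main}
For a field $\kk$ of characteristic $p$, put $K=\kk(z)$. Let $K^{(n)}=\kk(z^{p^n})$ be the subfield generated over $\kk$ by the $p^n$-th powers of the variables. The elements of $K^{(1)}$ are the \emph{trivial} integrals. We call $F_1,\dots,F_m$ \emph{independent} if their Jacobian matrix with respect to $(f,g)$ has rank $m$. We write $X_G=\{\,\cdot\,,G\}$ and $\langle u,v\rangle=\sum_j u_jv_j$.

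\subsection{Integrals in characteristic $p$}
\begin{theorem}\label{thm:charp}
Let $\kk$ be any field of characteristic $p>0$ and let $H\in K$. There are independent polynomials $\cI_1,\dots,\cI_m\in\kk[z]$ with $D\cI_j=0$ and $\{\cI_i,\cI_j\}=0$ for all $i,j$.
\end{theorem}
\begin{proof}
Suppose first that $\kappa=1$, and put $\theta=\langle g,df\rangle-H\,dt$. Direct calculation gives
\[
\iota_Dd\theta=0,\qquad \iota_{X_G}d\theta=-dG+(DG)\,dt.
\]
Comparing the coefficients of $df$ and $dg$, we see that a $\kk$-derivation $V$ with $Vt=0$ satisfies $\iota_Vd\theta=-dG$ if and only if $V=X_G$ and $DG=0$.

Let $V$ be any $\kk$-derivation with $\iota_Vd\theta=-dG$. Its Lie derivative satisfies $L_V\theta=d(\iota_V\theta-G)$. In characteristic $p$ the Leibniz rule gives $L_V^p=L_{V^p}$ on one-forms. Hence, by Cartan's formula,
\begin{equation}\label{eq:star}
\iota_{V^p}d\theta=-dG^*,\qquad G^*=\iota_{V^p}\theta-V^{p-1}(\iota_V\theta-G).
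\end{equation}
So for each integral $G$ there is an integral $G^*$ with $X_G^p=X_{G^*}$. Taking $V=D$ and $G=0$, and noting that $D^pt=0$, we also get $D^p=X_{G_0}$ for the integral
\begin{equation}\label{eq:G0}
G_0=\langle g,D^pf\rangle-D^{p-1}\big(\langle g,H_g\rangle-H\big).
\end{equation}

Let $E\subseteq K$ be maximal among the fields that contain $K^{(1)}(G_0)$ and consist of pairwise commuting integrals. By maximality, every integral that commutes with $E$ lies in $E$. Write $E=K^{(1)}(G_1,\dots,G_q)$ with $[E:K^{(1)}]=p^q$. Then $dG_1,\dots,dG_q$ are linearly independent, and so are $X_{G_1},\dots,X_{G_q}$. Together with $D$ these derivations span a $K$-vector space $\mathfrak g$ of dimension $q+1$. It contains $X_G$ for every $G\in E$, and its field of constants is $E$.

The $q+1$ derivations commute, and $D^p=X_{G_0}\in\mathfrak g$. For $1\leq i\leq q$, the derivation $X_{G_i^*}=X_{G_i}^p$ annihilates $E$. Thus $G_i^*\in E$ and $X_{G_i}^p\in\mathfrak g$. By the standard formulas for the $p$-th power of a sum and of a multiple of derivations, $\mathfrak g$ is closed under brackets and $p$-th powers. Jacobson's correspondence \cite[\S8.16]{Jac} states that the constants of such a space have index $p^{\dim\mathfrak g}$ in $K$. Therefore $2m+1-q=q+1$, that is, $q=m$. Multiplying each $G_j$ by the $p$-th power of its denominator gives the polynomials $\cI_j$.

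For $\kappa=0$, use $\theta=\langle g,df\rangle$ and $G_0=H$. Then $D=X_H$ already lies in the span of the $X_{G_i}$, and the count becomes $2m-q=q$.
\end{proof}

\subsection{Integrals modulo $p^n$}
From now on, $\Lambda$ is a discrete valuation ring of characteristic zero with maximal ideal $p\Lambda$ and residue field $\kk$. Examples are $\mathbb Z_{(p)}$, the Witt vectors of a finite field, and $\mathbb Z[\alpha]_{(p)}$ with indeterminate parameters $\alpha$. Let $\cO=\Lambda[z]_{(p)}$ be the ring of rational functions whose denominators are non-zero modulo $p$, and let $H\in\cO$. An element $F\in\cO$ is an \emph{integral modulo $N$} if $DF\in N\cO$.

To state the non-resonance condition, take new variables $I=(I_1,\dots,I_m)$, $x=(x_1,\dots,x_m)$ and $s$, and write $\nabla_j=x_j\partial_{x_j}$. Let $\Gamma$ be the $p$-adic completion of $\Lambda[I]_{(p)}$, with $|p|=1/p$. Fix an integer $e\geq1$ and put $r=p^{-1/(4e)}$. Let $\cB$ be the ring of series
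\[
F=\sum_{a\in\mathbb Z^m,\ l\in\mathbb Z}c_{a,l}\,x^as^l,\qquad c_{a,l}\in\Gamma,\qquad |c_{a,l}|\,r^l\to0.
\]
It is complete for the norm $\|F\|=\max|c_{a,l}|r^l$, and
\[
\cB/p^n\cB=(\Gamma/p^n\Gamma)[x^{\pm1}]((s)).
\]
Every element of $s\,\Gamma[x^{\pm1}][[s]]$ lies in $\cB$ and has norm less than $1$.

\begin{definition}\label{def:chart}
A \emph{non-resonant chart} is a substitution of elements of $\cB$ for the variables $z$, with $t$ depending only on $s$, that has the following properties.
\begin{itemize}
\item[(C1)] The Jacobian of $z$ with respect to $(I,x,s)$, or $(I,x)$ if $\kappa=0$, is non-zero modulo $p$.
\item[(C2)] Up to factors that are units in $\cB$, the Poisson bracket and $D$ become
\[
\{F,G\}_0=\langle\nabla F,G_I\rangle-\langle F_I,\nabla G\rangle,\qquad \cD=\kappa\,s\partial_s+\{\,\cdot\,,\cH\}_0.
\]
\item[(C3)] $\cH=\mu s^{-e}I_1+h(I)+\cH_1$ with $h\in\Gamma$, $\cH_1\in\cB$ and $\|\cH_1\|<1$. Either $\mu=0$, or else $m=\kappa=1$, $\mu\in\Lambda^\times$ and $p\nmid2e$.
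\item[(C4)] With $\omega=\partial h/\partial I$, the element $\kappa l+\langle a,\omega\rangle$ is a unit of $\Gamma$ for all $l\in\mathbb Z$ and all $a\in\mathbb Z^m\setminus p\mathbb Z^m$.
\end{itemize}
\end{definition}
For $m=\kappa=1$, condition (C4) says that the residue of $\omega$ is not in $\mathbb F_p$. The following lemma is proved in Appendix \ref{app:lemma}.

\begin{lemma}\label{lem:HJ}
In a non-resonant chart there is an invertible change of variables $I=\nu+J(\nu,x,s)$, with $J\in\cB^m$, $\|J\|<1$ and $\nabla_iJ_j=\nabla_jJ_i$, such that in the variables $(\nu,x,s)$:
\begin{itemize}
\item[(a)] $\cD=\kappa s\partial_s+\langle\Omega,\nabla\rangle$ for some $\Omega\in\cB^m$; in particular $\cD\nu_j=0$;
\item[(b)] if $F\in\cB$ and $\cD F\in p^n\cB$, then $\nabla_1F,\dots,\nabla_mF$ and $\kappa s\partial_sF$ lie in $p^n\cB$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:main}
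Suppose that the system \eqref{eq:system} has a non-resonant chart. Let $n\geq1$ and $N=p^n$.
\begin{itemize}
\item[(i)] There are polynomials $\cI_1,\dots,\cI_m\in\Lambda[z]$ that are integrals modulo $N$ and whose reductions modulo $p$ are independent.
\item[(ii)] Any two integrals modulo $N$ Poisson commute modulo $N$.
\item[(iii)] For any $\cI_1,\dots,\cI_m$ as in \textup{(i)}, the integrals modulo $N$ are exactly the elements of $\cO$ that are congruent modulo $N$ to a sum
\[
\sum_{i=0}^{n-1}p^i\,P_i(\cI_1,\dots,\cI_m),
\]
where $P_i$ is a polynomial with coefficients in $\Lambda[z^{p^{n-i}}]_{(p)}$.
\end{itemize}
\end{theorem}
\begin{proof}
We use the variables $(\nu,x,s)$. The matrix $1+\partial J/\partial\nu$ is invertible over $\cB$, so (C1) still holds. Put
\[
\widehat\cO=\big(\Lambda[\nu,x]_{(p)}/N\big)((s))\supseteq\cB/N\cB,\qquad
\mathcal C=\big(\Lambda[\nu^N,x^N]_{(p)}/N\big)((s^{N^\kappa}))\subseteq\widehat\cO.
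\]
Their residue fields are $\widehat K=\kk(\nu,x)((s))$ and $\widehat K^{(n)}=\kk(\nu^N,x^N)((s^{N^\kappa}))$. By Lemma \ref{lem:HJ}(a), $\cD$ acts on $\widehat\cO$ and annihilates $\mathcal C$.

The chart maps $\kk[z]$ injectively to $\widehat K$. Indeed, take a non-zero relation of least degree with coefficients in $\overline\kk$. By (C1) its partial derivatives vanish, so it is a $p$-th power, which contradicts minimality. Thus $K\subseteq\widehat K$ and $\cO/N\cO\subseteq\widehat\cO$.

We claim that multiplication gives an isomorphism
\begin{equation}\label{eq:disjoint}
K\otimes_{K^{(n)}}\widehat K^{(n)}\longrightarrow\widehat K.
\end{equation}
Both sides have dimension $N^{2m+\kappa}$ over $\widehat K^{(n)}$, so it suffices to prove surjectivity. The extension $\widehat K/\widehat K^{(n)}(z)$ is finite and purely inseparable. By (C1) it has no non-zero derivation. It is therefore trivial, and the claim follows.

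(i) Choose a basis of $\widehat K^{(n)}$ over $K^{(n)}$ and lift it to elements $c_b\in\mathcal C$. By \eqref{eq:disjoint}, their residues form a basis of $\widehat K$ over $K$. Since $p$ is nilpotent and $\widehat\cO$ is flat over $\mathbb Z/N$, the $c_b$ form a basis of $\widehat\cO$ over $\cO/N\cO$. So there are finite expansions
\[
\nu_j=\sum_bc_bF_{j,b},\qquad F_{j,b}\in\cO/N\cO.
\]
Applying $\cD$ and using (C2) gives $\sum_bc_b\,DF_{j,b}=0$. Hence every $F_{j,b}$ is an integral modulo $N$.

Now reduce modulo $p$, and let $d'$ be the differential in $(\nu,x)$. Then $d'\nu_j=\sum_bc_b\,d'F_{j,b}$, so the $d'F_{j,b}$ span a space of dimension at least $m$. As $t$ depends only on $s$, some $m$ of the $F_{j,b}$ are independent. Multiplying these by the $N$-th powers of their denominators gives the required polynomials.

(ii) Let $F$ and $G$ be integrals modulo $N$. After multiplication by $N$-th powers we may assume that they are polynomials, and hence elements of $\cB$. Because $\nabla_iJ_j=\nabla_jJ_i$, the form $\sum dI_j\wedge d\log x_j$ has no terms $dx_i\wedge dx_j$ in the new variables. So $\{F,G\}$ is a $\cB$-linear combination of the expressions $G_{\nu_i}\nabla_jF-F_{\nu_i}\nabla_jG$. These vanish modulo $N$ by Lemma \ref{lem:HJ}(b).

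(iii) Sums of the stated form are clearly integrals modulo $N$. For the converse, let $K_n\subseteq K$ be the $K^{(n)}$-algebra of residues of integrals modulo $N$. By Lemma \ref{lem:HJ}(b), the residue of a polynomial integral contains only monomials $x^as^l$ with $N\mid a$ and $N\mid\kappa l$. Thus $K_n\subseteq\widehat K^{(n)}(\nu)$, a field of degree $N^m$ over $\widehat K^{(n)}$. By \eqref{eq:disjoint},
\[
[K_n:K^{(n)}]\leq N^m.
\]
On the other hand, the residues of the $\cI_j$, together with $m+\kappa$ suitably chosen variables, have non-zero Jacobian. As in the proof of \eqref{eq:disjoint}, these $2m+\kappa$ elements generate $K$ over $K^{(n)}$. Each has degree at most $N$, while $[K:K^{(n)}]=N^{2m+\kappa}$. So $K^{(n)}[\cI_1,\dots,\cI_m]$ has degree exactly $N^m$, and it equals $K_n$.

An integral $F$ modulo $p^n$ can therefore be written as $P_0(\cI_1,\dots,\cI_m)+pF_1$. Here $F_1$ is an integral modulo $p^{n-1}$, and induction on $n$ finishes the proof.
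\end{proof}

The next theorem is proved in Sections \ref{sec:general}--\ref{sec:irregular}.
\begin{theorem}\label{thm:list}
Each of the following systems has a non-resonant chart, and hence satisfies the conclusions of Theorem \ref{thm:main} for all $n\geq1$.
\begin{itemize}
\item[(a)] An autonomous system with $H\in\Lambda[f,g]$ equal to $\sum_j\lambda_jf_jg_j$ plus arbitrary terms of degree at least three, where the residues of $\lambda_1,\dots,\lambda_m$ are linearly independent over $\mathbb F_p$.
\item[(b)] A system with $H=t^{-1}h(f_1g_1,\dots,f_mg_m)+H_1$, where $H_1\in\Lambda[f,g,t]$ is arbitrary, $h\in\Lambda[I]$, and the residues of $1,h_{I_1},\dots,h_{I_m}$ are linearly independent over $\mathbb F_p$.
\item[(c)] A Painlev\'e equation with arbitrary parameters in $\Lambda$, where $p$ is a good prime in the sense of Table \ref{table:ham}.
\end{itemize}
\end{theorem}

\begin{remark}
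Take the parameters to be indeterminates, as in \cite{JLR}. Then every prime is good for $\Pa{VI}$, $\Pa{V}$, $\Pa{III}^{D_6}$ and $\Pa{III}^{D_7}$. By the Chinese remainder theorem, these equations have an integral in $\mathbb Z[f,g,t,\alpha]$ modulo every integer $N\geq2$, which is non-trivial modulo each prime factor of $N$. The same holds for the other four equations when all prime factors of $N$ are good.
\end{remark}

\begin{remark}
For a Painlev\'e equation and a good prime, the case $n=1$ shows that any one non-trivial integral generates all rational integrals over $K^{(1)}$. This applies to the integral of \cite{JLR} whenever it is non-trivial. It always applies to the explicit integral \eqref{eq:G0}. Indeed, if $G_0$ were trivial, then $D^p=0$ and the constants of $D$ would have index $p$ in $K$, whereas $[K:K_1]=p^2$.
\end{remark}

\section{Equilibria and perturbations}\label{sec:general}
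\subsection{The charts}
In case (a) of Theorem \ref{thm:list}, put $f_j=sx_j$ and $g_j=sI_j/x_j$. Then $\{\,,\}_0=s^2\{\,,\}$ and $D=\{\,\cdot\,,\cH\}_0$, where
\[
\cH=s^{-2}H\in\langle\lambda,I\rangle+s\,\Lambda[I,x^{\pm1},s].
\]
In case (b), put $t=s$, $f_j=x_j$ and $g_j=I_j/x_j$. Then $tD=\cD$ with $\cH=h(I)+sH_1$. In both cases (C1)--(C3) hold with $\mu=0$ and $e=1$, and (C4) is the stated independence over $\mathbb F_p$.

\subsection{Two coupled oscillators}
Let $A,B\in\mathbb Z$ and
\[
H=\tfrac12\big(g_1^2+g_2^2+Af_1^2+Bf_2^2\big)+U(f_1,f_2),
\]
where $U\in\mathbb Z[f_1,f_2]$ has no terms of degree below three. This includes the H\'enon--Heiles potentials. Suppose that $p$ is odd and $AB$ is a quadratic non-residue modulo $p$. In the Witt ring $\Lambda$ of $\mathbb F_{p^2}$, choose $\lambda_1^2=-A$ and $\lambda_2^2=-B$. The residue of $\lambda_1/\lambda_2$ is not in $\mathbb F_p$. The canonical variables $(g_j+\lambda_jf_j)/(2\lambda_j)$ and $g_j-\lambda_jf_j$ put $H$ in the form of case (a).

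The coordinates of an integral in a basis of $\Lambda$ over $\mathbb Z_p$ are again integrals. So, whatever $U$ is, the system has two commuting integrals modulo $p^n$ with integer coefficients, which are independent modulo $p$.

\section{The Sixth, Fifth and Third Painlev\'e equations}\label{sec:regular}
\subsection{The chart}
Put $I=fg$. For $\Pa{VI}$ and the three types of $\Pa{III}$, Table \ref{table:ham} shows that $tH$ is a power series in $f$ and $t/f$ with coefficients in $\Lambda[I]$. For $\Pa{V}$, it is a polynomial in $tf$ and $1/f$ with coefficients in $\Lambda[I]$. In each case the constant term is $I^2+\gamma I$.

Let $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Let $c=1-\ell$ for $\Pa{V}$ and $c=1$ otherwise. Substitute
\[
t=s^\ell,\qquad f=s^cx,\qquad g=I/f.
\]
The two expansion variables become $sx$ and $s^{\ell-1}/x$, and (C1) holds because $p\nmid\ell$. We have
\[
g\,df-H\,dt=I\,d\log x-\cH\,d\log s,\qquad \cH=\ell\,tH-cI\in\ell(I^2+\gamma I)-cI+s\,\Lambda[I,x^{\pm1}][[s]].
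\]
This gives (C2) and (C3) with $\mu=0$ and $e=1$. The frequency is $\omega=\ell(2I+\gamma)-c$. For odd $p$ its residue depends on $I$. For $p=2$ its residue lies outside $\mathbb F_2$ exactly when that of $\gamma$ does. So (C4) holds at every good prime.

\subsection{An integral modulo $4$}
Consider $\Pa{III}^{D_7}$ and write $\alpha=\alpha_1$. The polynomial $Q=f-t+\alpha(fg-tH)$ satisfies $tDQ=2f^2g$, so it is an integral modulo $2$ but not modulo $4$. We also have $tD(t^2)=2t^2$ and
\begin{gather*}
tD(f^2)\equiv2(\alpha f^2+tf)\pmod4,\\
tD(f^2g)\equiv f^2+\alpha f^2g,\qquad tD(tf)\equiv(1+\alpha)tf+t^2\pmod2.
\end{gather*}
Combining these identities shows that
\[
\cI=\alpha^2(1+\alpha)Q+(1+\alpha)f^2+t^2+2\alpha(1+\alpha)f^2g+2tf
\]
is an integral modulo $4$. Modulo $2$ we find $\cI_f\equiv\alpha^2(1+\alpha)^2(1+\alpha g)$. This is non-zero exactly when the residue of $\alpha$ is not in $\mathbb F_2$, which is the condition in Table \ref{table:ham}.

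\section{The Fourth, Second and First Painlev\'e equations}\label{sec:irregular}
\subsection{The systems at infinity}
Let $p$ be a good prime, so that $p\geq5$. We introduce variables $(u,v,s)$ and a power $\epsilon$ of $s$ as follows.
\begin{align*}
\Pa{IV}:&\quad t=s^{-1},\quad f=u,\quad g=v,\quad \epsilon=s,\\
\Pa{II}:&\quad t=-2s^{-4},\quad f=s^{-2}+sX,\quad g=s^{-1}Y,\quad X=u+\tfrac14v,\quad Y=v,\quad\epsilon=s^3,\\
\Pa{I}:&\quad t=-\tfrac23s^{-8},\quad f=\tfrac13s^{-4}+sX,\quad g=s^{-1}Y,\quad X=u-\tfrac14v,\quad Y=2u+\tfrac12v,\quad\epsilon=s^5.
\end{align*}
In each case $g\,df-H\,dt$ equals $v\,du-\cH'\,d\log s$ up to a closed form, where
\[
\cH'=\mu\,\epsilon^{-2}uv+\epsilon^{-1}R_1(u,v)+R_0(u,v).
\]
The data are given below. The last column lists the coefficients of the cubic part $b_3u^3+b_2u^2v+b_1uv^2+b_0v^3$ of $R_1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
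 &\mu&R_1&R_0&(b_3,b_2,b_1,b_0)\\ \hline
\Pa{IV}&1&u^2v-uv^2+\alpha_2u+\alpha_1v&0&(0,1,-1,0)\\
\Pa{II}&-16&-8X^2Y-8\alpha_1X+2Y&-XY&(0,-8,-4,-\tfrac12)\\
\Pa{I}&\tfrac{32}3&-\tfrac{32}3X^3+\tfrac43Y&-XY&(-\tfrac{32}3,8,-2,\tfrac16)
\end{array}
\]

\subsection{The chart}
We carry out two steps of Birkhoff's normalisation. Define canonical variables $(x,y)$ by
\[
v=S_u,\qquad x=S_y,\qquad S=uy+\epsilon S_1(u,y)+\epsilon^2S_2(u,y),
\]
with $S_1,S_2\in\Lambda[u,y]$ to be chosen. These equations determine $u$ and $v$ as elements of $\Lambda[x,y][[\epsilon]]$. With $\Delta=u\partial_u-y\partial_y$, the new Hamiltonian $\cH=\cH'+s\partial_sS$ is
\[
\cH=\mu\epsilon^{-2}xy+\epsilon^{-1}\big(\mu\Delta S_1+R_1\big)+\big(\mu\Delta S_2+R_0+\partial_yR_1\,\partial_uS_1\big)+O(\epsilon),
\]
where the functions in brackets are evaluated at $(u,y)$.

The operator $\Delta$ multiplies $u^iy^j$ by $i-j$, which is a unit when $0<|i-j|\leq4$. Since $R_1$ has only terms of degree one and three, we can take $S_1=-\mu^{-1}\Delta^{-1}R_1$. We then choose $S_2$ to cancel the monomials with $i\neq j$ in the second bracket, which has degree at most four. What remains of that bracket is a polynomial $h(uy)$ of degree at most two in $uy$. The quartic part of $\partial_yR_1\,\partial_uS_1$ is
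\[
-\mu^{-1}(b_2u^2+2b_1uy+3b_0y^2)(b_3u^2+2b_2uy-b_1y^2),
\]
so the coefficient of $I^2$ in $h(I)$ is $-3\mu^{-1}(b_0b_3+b_1b_2)$. This equals $3$, $6$ and $5$ for $\Pa{IV}$, $\Pa{II}$ and $\Pa{I}$ respectively.

Finally put $y=I/x$. Then
\[
\cH\in\mu s^{-e}I+h(I)+s\,\Lambda[I,x^{\pm1}][[s]],\qquad e=2,\ 6,\ 10\ \text{ respectively}.
\]
The transformation is canonical and $dt/ds$ is a unit, so (C1) and (C2) hold. At a good prime, $\mu$ and $2e$ are units, which gives (C3). The coefficient of $I$ in $\omega$ is $6$, $12$ or $10$, also a unit, which gives (C4). This completes the proof of Theorem \ref{thm:list}.

\subsection{Integrals in finite characteristic}
Theorem \ref{thm:charp} applies to $\Pa{I}$ and $\Pa{II}$ at every odd prime, good or not. The following identities exhibit non-trivial integrals of $\Pa{II}$ for $p=3$, and of $\Pa{I}$ for $p=5$ and $p=7$.
\begin{align*}
\Pa{II}:&\quad D(tH+fg)=\tfrac32\,g(g-t),\\
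\Pa{I}:&\quad D(tH+2fg)=\tfrac52\,(g^2+4f^3),\\
\Pa{I}:&\quad D\big(H^2-(3f^2+t)g+f+\tfrac13t^3\big)=-7f(g^2+2f^3+tf).
\end{align*}

\section{Conclusion}\label{sec:conclusion}
The existence of integrals of the Painlev\'e equations in characteristic $p$ follows from their Hamiltonian form alone. Integrals modulo $p^n$ need more, and non-resonance suffices. Under that condition we have found all rational integrals modulo $p^n$.

Some questions remain. For $n\geq2$ we have not treated the primes excluded in Table \ref{table:ham}. Our proof modulo $p^n$ also gives no closed formula and no bound on the degree. It would be interesting to know how the least degree of a non-trivial integral grows with $n$, and whether that growth distinguishes the Painlev\'e equations from other Hamiltonian systems.

\appendix
\section{Proof of Lemma \ref{lem:HJ}}\label{app:lemma}
We rename the variables of $\Gamma$ as $\nu$, and put
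\[
\widetilde\omega=\omega(\nu)+(\mu s^{-e},0,\dots,0),\qquad \cL=\kappa s\partial_s+\langle\widetilde\omega,\nabla\rangle.
\]

\emph{The linear equation.} We construct a $\Gamma$-linear map $\Pi:\cB\to\cB^m$ such that
\begin{equation}\label{eq:Pi}
\|\Pi F\|\leq\|F\|,\qquad \Pi_j\cL=\cL\Pi_j=\nabla_j,\qquad \nabla_i\Pi_j=\nabla_j\Pi_i.
\end{equation}
On the coefficient of $x^a$, which is a series in $s$, the operator $\cL$ acts as $\cL_a=\kappa s\partial_s+\langle a,\widetilde\omega\rangle$. We define $\Pi_j$ on this coefficient as zero if $a=0$, and as $a_j\cL_a^{-1}$ otherwise. It suffices to show that $a_j\cL_a^{-1}$ is well defined, keeps the coefficients in $\Gamma$, and has norm at most $1$.

If $\mu=0$, then $a_j\cL_a^{-1}$ multiplies $s^l$ by $a_j/(\kappa l+\langle a,\omega\rangle)$. Let $p^i$ be the exact power of $p$ dividing $a$. If $p^i\nmid\kappa l$, the denominator has valuation less than $i$. Otherwise it has valuation exactly $i$, by (C4). In both cases the quotient lies in $\Gamma$.

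If $\mu\neq0$, then $m=\kappa=1$. For $p\nmid a$ we have
\[
\cL_a=a\mu s^{-e}(1+T),\qquad T=(a\mu)^{-1}s^e(s\partial_s+a\omega),\qquad\|T\|<1,
\]
and the geometric series inverts $1+T$. For $p\mid a$, put $W=\exp(a\mu s^{-e}/e)$. As $p$ is odd, $|a^i/i!|\leq p^{-i/2}$, while $r^{-ei}=p^{i/4}$. So $W$ and $W^{-1}$ lie in $\cB$ and have norm $1$. Since $\cL_a=W\circ(s\partial_s+a\omega)\circ W^{-1}$, the case $\mu=0$ applies. This proves \eqref{eq:Pi}.

\emph{The nonlinear equation.} The operators $\partial_\nu^{\mathbf i}/\mathbf i!$, for multi-indices $\mathbf i$, preserve $\Gamma$. So for $J\in\cB^m$ with $\|J\|<1$, Taylor's formula defines a ring endomorphism $\sigma_JF=F(\nu+J,x,s)$ of $\cB$. It satisfies $\|\sigma_JF-F\|\leq\|J\|\,\|F\|$ and is therefore an automorphism. Put $\delta=\|\cH_1\|<1$ and
\[
\mathcal N(J)=\sigma_J(h+\cH_1)-h-\langle\omega,J\rangle.
\]
On the ball $\|J\|\leq\delta$, Taylor's formula gives
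\[
\|\mathcal N(J)\|\leq\delta,\qquad\|\mathcal N(J)-\mathcal N(J')\|\leq\delta\|J-J'\|.
\]
By the contraction principle, $J=-\Pi\mathcal N(J)$ has a solution in this ball. Write $\sigma=\sigma_J$. By \eqref{eq:Pi}, $\nabla_iJ_j=\nabla_jJ_i$ and $\cL J_j=-\nabla_j\mathcal N(J)$. Now $\sigma\cH$ equals $\langle\widetilde\omega,J\rangle+\mathcal N(J)$ plus terms independent of $x$. We obtain the gradient of the Hamilton--Jacobi equation,
\begin{equation}\label{eq:HJ}
\kappa s\partial_sJ_j+\nabla_j(\sigma\cH)=0.
\end{equation}

\emph{Proof of \textup{(a)}.} Put $\Omega=\sigma(\cH_I)$ and $\cD'=\kappa s\partial_s+\langle\Omega,\nabla\rangle$. By the symmetry of $\nabla_iJ_j$, the chain rule and \eqref{eq:HJ},
\[
\cD'(\nu_j+J_j)=\kappa s\partial_sJ_j+\langle\Omega,\nabla_jJ\rangle=\kappa s\partial_sJ_j+\nabla_j(\sigma\cH)-\sigma(\nabla_j\cH)=\sigma(\cD I_j).
\]
Also $\cD'x_j=\sigma(\cD x_j)$ and $\cD's=\sigma(\cD s)$. Hence $\cD'\sigma=\sigma\cD$, so $\cD'$ is $\cD$ written in the new variables.

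\emph{Proof of \textup{(b)}.} We have $\cD'=\cL+\langle\eta,\nabla\rangle$, where $\eta=\sigma\big(\partial_I(h+\cH_1)\big)-\omega$ has norm at most $\delta$. If $\cD'F=p^nG$, then applying $\Pi$ gives
\[
\nabla F+\Pi\langle\eta,\nabla F\rangle=p^n\,\Pi G.
\]
The $\Lambda$-linear map $V\mapsto V+\Pi\langle\eta,V\rangle$ is a bijection of $\cB^m$, by the geometric series. So $\nabla F\in p^n\cB^m$, and then $\kappa s\partial_sF=\cD'F-\langle\Omega,\nabla F\rangle\in p^n\cB$. \qed

\section{A system with no non-trivial integral modulo $p^2$}\label{app:counter}
Some hypothesis is needed in Theorem \ref{thm:main}. Take $\Lambda=\mathbb Z_{(p)}$, $m=\kappa=1$ and
\[
H=fg+t^{p^2-1}f^p.
\]
We show that every integral $F$ modulo $p^2$ is trivial modulo $p$. We may assume that $F$ is a polynomial. In the variables $t$, $f$ and $I=fg$,
\[
D=\partial_t+f\partial_f-p\,t^{p^2-1}f^p\,\partial_I.
\]
Modulo $p$ we have $D^p=f\partial_f$, so both $f\partial_f$ and $\partial_t$ annihilate $F$ modulo $p$. Thus $F=F_0(T,\Phi,I)+pF_1$, where $T=t^p$ and $\Phi=f^p$. Then, modulo $p$,
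\[
p^{-1}DF\equiv t^{p-1}VF_0+\Phi\,\partial_\Phi F_0+(\partial_t+f\partial_f)F_1,\qquad V=\partial_T-T^{p-1}\Phi\,\partial_I.
\]
The first term consists of monomials $t^if^jI^l$ with $i\equiv-1$ and $j\equiv0$ modulo $p$. The other two terms contain no such monomials. Hence $VF_0\equiv0$. By Wilson's theorem $V^p\equiv\Phi\,\partial_I$, so $\partial_IF_0\equiv0$. The residue of $F$ therefore lies in $\mathbb F_p(f^p,g^p,t^p)$.

\begin{thebibliography}{99}
\bibitem{AKN} V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, \emph{Mathematical aspects of classical and celestial mechanics}, 3rd ed., Springer, 2006.
\bibitem{BK} R. Bezrukavnikov and D. Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. \textbf{21} (2008), 409--438.
\bibitem{HY} M. Herman and J.-C. Yoccoz, \emph{Generalizations of some theorems of small divisors to non archimedean fields}, in: Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983, 408--447.
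\bibitem{Jac} N. Jacobson, \emph{Basic algebra II}, 2nd ed., Freeman, 1989.
\bibitem{Jimbo} M. Jimbo, \emph{Monodromy problem and the boundary condition for some Painlev\'e equations}, Publ. Res. Inst. Math. Sci. \textbf{18} (1982), 1137--1161.
\bibitem{JLR} N. Joshi, T. Lasic Latimer and P. Roffelsen, \emph{On difference-differential Lax pairs and integrals of Painlev\'e equations in finite characteristic}, arXiv:2607.06980 (2026).
\bibitem{JR} N. Joshi and P. Roffelsen, \emph{On integrals of non-autonomous dynamical systems in finite characteristic}, arXiv:2602.09298 (2026).
\bibitem{LL} Y. H. J. Lam and D. Litt, \emph{$p$-curvature and non-abelian cohomology}, arXiv:2601.07933 (2026).
\bibitem{Takano} K. Takano, \emph{Reduction for Painlev\'e equations at the fixed singular points of the first kind}, Funkcial. Ekvac. \textbf{29} (1986), 99--119.
\bibitem{Var} A. Varchenko, \emph{Notes on solutions of KZ equations modulo $p^s$ and $p$-adic limit $s\to\infty$}, arXiv:2103.01725 (2021).
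\bibitem{Yoshida} S. Yoshida, \emph{2-parameter family of solutions for Painlev\'e equations (I)--(V) at an irregular singular point}, Funkcial. Ekvac. \textbf{28} (1985), 233--248.
\end{thebibliography}
\end{document}
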